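\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\jy}{\langle y\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\Large Finite-time blow-up for the Keller--Segel system with logarithmic
sensitivity and signal consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\textbf{Abstract:}
We prove that smooth positive solutions of the Keller--Segel system with
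logarithmic sensitivity and linear consumption can blow up in finite time. When
all coefficients equal one, this happens in every smooth bounded domain of
dimension five. For the parabolic-hyperbolic system obtained when the chemical
does not diffuse, it happens in $\R^d$ for all $d\ge7$. The cell density becomes
infinite at one point, faster than the parabolic rate, and the data can be
arbitrarily close to an equilibrium in entropy. The singularity is a converging
compression wave. Its profile is carried analytically through a sonic point by
a winding argument in the complex domain, without computer assistance. Diffusion
is then controlled by weighted energy estimates and a finite-dimensional choice
of the initial data.

\textbf{AMS(2020) Subject Classification}: 35B44, 35C06, 35L65, 35Q92, 92C17
\end{quote}

\section{Introduction}
This paper concerns the formation of singularities for the system
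\begin{equation}\label{sys}
\begin{cases}
n_t-\nabla\cdot(nq)=\Delta n,\\
q_t+\nabla\big(\tfrac\theta2|q|^2-n\big)=\varepsilon\Delta q,
\end{cases}
\qquad (n,q)(x,0)=(n_0,\nabla\phi_0)(x),
\end{equation}
in $d$ space dimensions, where $\varepsilon,\theta\ge0$. It comes from the
chemotaxis model
\begin{equation}\label{KS}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln c),\\
c_t=\varepsilon\Delta c-uc,
\end{cases}
\end{equation}
in which cells of density $u$ climb the gradient of a chemical $c$ that they
consume. Models of this type go back to Keller and Segel \cite{KS}, and the case
$\varepsilon=0$ describes the onset of angiogenesis \cite{LSN}. The Hopf--Cole
transformation \cite{LS}
\[
n=\chi u,\qquad \phi=-\chi\ln c,\qquad q=\nabla\phi,\qquad
\theta=2\varepsilon/\chi
\]
turns \eqref{KS} into \eqref{sys}, with
\begin{equation}\label{phi}
\phi_t=\varepsilon\Delta\phi-\tfrac\theta2|\nabla\phi|^2+n .
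\end{equation}

In one dimension, and for $\varepsilon=\theta=0$, much is known. Large
perturbations of constant states are global \cite{LPZ}. Traveling waves are
stable under small perturbations of zero mass \cite{LW}, and weak traveling waves
satisfy a contraction estimate that gives global solutions for large data
\cite{CKKV,CKV}. Liu and Li proved the stability of rarefaction waves \cite{LL1}
and then of the superposition of a rarefaction wave and a traveling wave
\cite{LL2}. The latter paper is the starting point of the present one. These
results show that on large scales \eqref{sys} follows the inviscid system
\begin{equation}\label{inv}
n_t-\nabla\cdot(nq)=0,\qquad q_t+\nabla\big(\tfrac\theta2|q|^2-n\big)=0 .
\end{equation}

In several dimensions one must first ask whether large smooth solutions stay
smooth. Global existence holds for small data \cite{LLZ,Hao,DL,WXY}, and
continuation criteria are given in \cite{LLZ}. For large data and
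$\varepsilon=\chi=1$, Winkler constructed generalized solutions in the plane
\cite{W1} and renormalized radial solutions in all dimensions \cite{W2}. The
latter theory allows a singularity at the origin. Classical solutions have been
obtained after adding porous medium diffusion \cite{La} or a logistic term
\cite{LaLa}. Rascle and Ziti \cite{RZ} found self-similar collapse for other
consumption laws. To the best of our knowledge, no solution of \eqref{KS} with
smooth positive data was known to blow up, in any dimension.

We show that blow-up occurs, and that it is caused by the focusing of the
hyperbolic waves of \eqref{inv}. For each $\gamma$, one can seek solutions of
\eqref{inv} in the form
\begin{equation}\label{ss}
n=\tau^{2\gamma-2}\bar n(y),\qquad q=\tau^{\gamma-1}\bar q(y),\qquad
\tau=T-t,\quad y=x/\tau^{\gamma}.
\end{equation}
On such a solution the diffusion terms of \eqref{sys} have relative size
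$\tau^{1-2\gamma}$. We therefore need a smooth decaying profile with
$\gamma<1/2$.

To state the result, put $D=d+2$, let $g$ be the positive root of
\begin{equation}\label{g}
(g+2\theta)(g-2)=D+2\theta,
\end{equation}
and set $\gamma_*=g/D$. We assume that $d\ge2$ and
\begin{equation}\label{A}
2g<D,\qquad 2\theta(D-2g)<g^2 .
\end{equation}
The first inequality says that $\gamma_*<1/2$. It is equivalent to
$(d-6)(d+2)+4\theta(d-4)>0$. Since $g>3$, it forces $d\ge5$.

The domain $\Omega$ is $\R^d$, or the torus $\T^d$, or, when $\varepsilon>0$, any
smooth bounded domain with the Neumann conditions
$\partial_\nu n=\partial_\nu\phi=0$. We take $0\in\Omega$ and write
$\cB_r=\{|x|<r\}$.

\begin{theorem}\label{main}
Assume \eqref{A}. There is a sequence $\gamma_j\downarrow\gamma_*$ in
$(\gamma_*,1/2)$ such that, for each $\gamma=\gamma_j$, the system \eqref{inv}
has a smooth radial solution \eqref{ss} with $\bar n>0$, and the following holds
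with $\alpha=1/\gamma-1$.

Let $n_\infty>0$ and $\overline{\cB_{3r_0}}\subset\Omega$. For every sufficiently
small $T>0$ there are data $n_0>0$ and $\phi_0$, with
$n_0-n_\infty,\ \phi_0\in C_c^\infty(\cB_{3r_0})$, such that the solution of
\eqref{sys} is smooth on $\overline\Omega\times[0,T)$ and satisfies
\begin{equation}\label{bounds}
C^{-1}\rho^{-2\alpha}\le n\le C\rho^{-2\alpha},\qquad |q|\le C\rho^{-\alpha},
\qquad \rho:=\min\{(T-t)^\gamma+|x|,\,r_0\}.
\end{equation}
Moreover, as $\tau=T-t\to0$,
\begin{equation}\label{conv}
\big(\tau^{2-2\gamma}n,\ \tau^{1-\gamma}q\big)(\tau^\gamma y,t)
\longrightarrow(\bar n,\bar q)(y)\qquad\text{in }C^1(\overline{\cB_1}).
\end{equation}
In particular $(T-t)\,n(0,t)\to\infty$. By decreasing $r_0$, one can make
$\|n_0-n_\infty\|_{L^{3/2}}+\|\nabla\phi_0\|_{L^3}$ arbitrarily small.
\end{theorem}

\begin{corollary}\label{cor}
In each of the following cases, \eqref{KS} has a solution with smooth strictly
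positive data such that $u(0,t)\to\infty$ and $c(0,t)\to0$ in finite time.
\begin{enumerate}
\item[(1).] $\varepsilon=\chi=1$, in every smooth bounded domain of dimension
$5\le d\le9$, and on $\T^d$ for every $d\ge5$.
\item[(2).] $0\le\varepsilon\le\chi/4$, on $\R^d$ for every $d\ge7$. This
includes the parabolic-hyperbolic system $n_t-\nabla\cdot(nq)=\Delta n$,
$q_t=\nabla n$.
\item[(3).] $0\le\varepsilon\le4\chi$, on $\T^d$ for every $d\ge7$.
\end{enumerate}
\end{corollary}

\begin{remark}\rm
The theorem does not decide dimensions three and four, and it does not assert
that the blow-up is stable. The first inequality in \eqref{A} cannot be removed
within this mechanism: by Lemma \ref{inner}(1), a smooth radial profile with
$\bar n(0)>0$ and $2/D<\gamma<\min\{\gamma_*,1/2\}$ grows like $|y|^2$.
\end{remark}

We now describe the proof. The first difficulty is the sonic point of the profile
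equations. The orbit issuing from the origin passes through it with only finitely
many derivatives, except for special values of $\gamma$, and these values have to
be found. As $\gamma\downarrow\gamma_*$, the sonic point collides with a saddle.
We continue the orbit around the sonic point in the complex plane and compare it
with the separatrix of the saddle. Unless the two coincide for all $\gamma$ near
$\gamma_*$, their difference winds infinitely often around zero. Each time it is
real and of the right sign, the orbit is analytic at the sonic point and leaves
on the side that leads to decay (Lemma \ref{SN}).

The second difficulty is to rule out the coincidence. We show that it would
persist analytically down to $\gamma=2/D$. There the orbit is explicit, and a
residue computed at second order in $\gamma-2/D$ gives a contradiction
(Lemma \ref{residue}).

The third difficulty is the passage to \eqref{sys}. The diffusion is a singular
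perturbation in self-similar variables, and for $\varepsilon=0$ it does not act on
$q$. We use it only through its sign. Decay comes from the expansion of the
characteristics in a ball containing the sonic sphere, up to finitely many modes
that are removed by Brouwer's theorem. Outside this ball a scale-invariant
weighted norm is kept small.

The closest earlier work is that of Merle, Rapha\"el, Rodnianski and Szeftel
\cite{MRRS1,MRRS2} on the compressible Navier--Stokes and defocusing
Schr\"odinger equations. The strategy of dominating diffusion by a smooth inviscid
implosion is theirs, as is the choice of exponents near a degenerate sonic point;
see also \cite{BCG,CGSS}. Their profiles cannot be used here, because potential
gas flow corresponds to $\theta=-1$ in \eqref{inv}. Their construction requires a
certain series to be nonzero, which is checked numerically, and the construction
in \cite{BCG} uses interval arithmetic. Lemmas \ref{SN} and \ref{residue} replace
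such verifications. The first builds on the description of unfolded saddle-nodes
by Glutsyuk \cite{Gl} and Rousseau \cite{Ro}; the oscillation of the analytic
branch is also studied in \cite{KSz}. The weight in Lemma \ref{coercive}, which
avoids any repulsivity condition outside the sonic sphere, follows an idea of
\cite{CCSV,Ch}.

Section \ref{S2} constructs the profile and studies the linearized operator.
Section \ref{S3} contains the a priori estimates and the proofs of
Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}\label{S2}
\subsection{The profile equations}
Let $r=|y|$, $\eta=\ln r$ and ${}'=d/d\eta$. Write $\bar n=r^2N(\eta)$ and
$\bar q=W(\eta)y$, and define the polynomials in $W$
\[
B=\gamma-W,\quad \Gamma=\gamma+\theta W,\quad E=W(1+\theta W),\quad
L=dW-2+2\gamma,\quad S=\Gamma L-E .
\]
Then \eqref{ss} solves \eqref{inv} if and only if
\begin{equation}\label{WN}
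N'+2N=E+\Gamma W',\qquad B(N'+2N)=N(W'+L).
\end{equation}
Where $\Xi:=\Gamma B-N$ does not vanish, this is the regular system
\begin{equation}\label{WN2}
\Xi W'=NL-BE,\qquad \Xi(N'+2N)=NS .
\end{equation}
With $\delta=1-2\gamma$ and $H=N-\gamma W-\frac\theta2W^2$, the first equation of
\eqref{WN} reads
\begin{equation}\label{H}
H'=E-2N=\delta W-2H .
\end{equation}
Our first goal is the following.

\begin{proposition}\label{profile}
Assume \eqref{A}. For a sequence $\gamma_j\downarrow\gamma_*$, the system
\eqref{WN} has a solution on $\R$, with $N>0$, for which
$\bar Z=(\bar Z_0,\bar q):=(2\sqrt{\bar n},\bar q)$ is smooth on $\R^d$ and
\begin{equation}\label{decay}
\bar Z_0\ge C^{-1}\jy^{-\alpha},\qquad
|\nabla^i\bar Z|\le C_i\jy^{-\alpha-i}\quad(i\ge0).
\end{equation}
Moreover $B>0$ and $\Gamma>0$ everywhere, and there is $r_s>0$ such that
\begin{align}
&W'\ge0,\qquad 4\Gamma(B-W')>(N'+2N)^2/N &&\text{for }0<r\le r_s,\label{rep}\\
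&\Gamma B>N &&\text{for }r>r_s.\label{out}
\end{align}
\end{proposition}

Near the sonic point we use $z=2+N'/N$ in place of $N$. Consider
\begin{equation}\label{Wz}
W'=P,\qquad Sz'=zQ,
\end{equation}
where
\[
P=Bz-L,\qquad Q=JP-(2-z)(E+\Gamma P),\qquad
J=(d+z)\Gamma-\theta P-1-2\theta W .
\]
A solution of \eqref{Wz} with $z>0$ gives a solution of \eqref{WN} through
\begin{equation}\label{N}
N=\frac{E+\Gamma P}{z}=\Gamma B-\frac Sz .
\end{equation}
Indeed, $J=S_W-z(\Gamma B)_W$, so $N'=(Q-JP)/z=(z-2)N$, and both equations of
\eqref{WN} follow. We also have
\begin{equation}\label{P}
P'=Bz'-(d+z)P .
\end{equation}

Set
\[
W_0=\frac{2(1-\gamma)}d,\qquad W_*=\frac2D,\qquad \beta=\gamma-W_*,\qquad
w=W_*-W .
\]
Then $2B-L=Dw$. The point $\mathsf e_*=(W_*,2)$ is a constant solution of
\eqref{Wz}, with $N=N_*:=E(W_*)/2$. We write $\Gamma_*$ and $J_*$ for the values
of $\Gamma$ and $J$ there.

Let $2/D<\gamma\le1/2$, so that $1/d\le W_0<W_*<\gamma$. The polynomial $S$ is
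convex, $S(W_0)<0$, and by \eqref{g} the number $S(W_*)=2(\Gamma_*\beta-N_*)$ has
the sign of $\gamma-\gamma_*$. Thus $S<0$ on $[W_0,W_*]$ if $\gamma<\gamma_*$. If
$\gamma\ge\gamma_*$, then $S$ has exactly one zero $W_s$ in $(W_0,W_*]$, and this
zero is simple. We note that
\begin{equation}\label{J}
J|_{z=2}=D\gamma-1+2\theta\big((d+1)W-1\big)>0\qquad\text{for }W\ge W_0 .
\end{equation}

For $\gamma\ne\gamma_*$, linearizing \eqref{WN} shows that the eigenvalues at
$\mathsf e_*$ are $-a$, where $a$ is a root of
\[
\mathfrak p(a)=N_*(a-2)(a-D)-\beta a\,(a\Gamma_*-1-2\theta W_*).
\]
The leading coefficient is $-S(W_*)/2$, while $\mathfrak p(0)>0$ and
$\mathfrak p(D)=-\beta DJ_*<0$. Hence $\mathsf e_*$ is a saddle for
$\gamma>\gamma_*$. For $\gamma<\gamma_*$ it is a sink, with a simple root
$a(\gamma)\in(0,D)$ and another root larger than $D$. At $\gamma=2/D$ the roots
are $a(2/D)=2$ and $D$.

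\subsection{The subsonic branch}
The point $(W_0,0)$ is a saddle of \eqref{Wz} with eigenvalues $2$ and $-d$. Its
unstable manifold gives a solution
\[
z=r^2+O(r^4),\qquad W=W_0+\frac{\gamma-W_0}{D}\,r^2+O(r^4),
\]
which is holomorphic in $(r^2,\gamma)$ near $r=0$. We call it the \emph{central
orbit}. By \eqref{N}, $\bar n$ and $\bar q$ are analytic at $y=0$, and
$\bar n(0)=E(W_0)>0$. Up to scaling, every smooth radial profile with
$\bar n(0)>0$ arises in this way.

Put $\kappa=P/w$, so that $w'=-\kappa w$ and $z=2-(D-\kappa)w/B$. From
\eqref{Wz}, \eqref{P} and $E+\Gamma P=z\Gamma B-S$ we obtain
\begin{equation}\label{kappa}
S\kappa'=\mathcal R:=Bz\big[\kappa J-(D-\kappa)z\Gamma\big]
-S\big[\kappa(d+z-\kappa)-(D-\kappa)z\big].
\end{equation}
At $\gamma=\gamma_*$ and $w=0$ this reduces to
\begin{equation}\label{kstar}
\mathcal R=2\beta(J_*+2\Gamma_*)(\kappa-\kappa_*),\qquad
\kappa_*:=\frac{2D\Gamma_*}{J_*+2\Gamma_*}\in(0,D).
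\end{equation}

\begin{lemma}\label{inner}
Let $2/D<\gamma\le1/2$. As long as $S<0$, the central orbit satisfies $P>0$ and
$0<z<2$. Moreover:
\begin{enumerate}
\item[(1).] If $\gamma<\gamma_*$, it converges to $\mathsf e_*$ as
$\eta\to\infty$.
\item[(2).] If $\gamma\ge\gamma_*$, then $W$ increases to $W_s$, and on this arc
$0<\kappa<K:=3D/(D+2)$.
\item[(3).] If $\gamma=\gamma_*$, then $\kappa\to\kappa_*$ as $w\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities hold for small $r$, and the line $z=0$ is invariant. Let
$W_0<W<W_*$ and $S<0$. Where $P=0$ we have $z=L/B\in(0,2)$ and $Q<0$, so $P'>0$.
Where $z=2$ we have $Q=JP>0$ by \eqref{J}, so $z'<0$. Hence the inequalities
persist. They allow $W=W_*$ only at $\mathsf e_*$.

Suppose that $W$ had a limit smaller than $W_*$ at which $S\neq0$. Then $P$ would
vanish on the $\omega$-limit set. This is impossible, because $P'\ne0$ where
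$P=0$. This proves (1) and the first assertion of (2).

In case (2) we have $D\gamma>3$, and so $D\ge7$. Therefore $2<K<3$ and
$K\le D/3$. We claim that both brackets in \eqref{kappa} are positive at
$\kappa=K$. With $P=Kw$ fixed, both decrease in $z$, since $2K<D$. It is thus
enough to take $z=2$. The second bracket is then $(K-2)(D-K)>0$. Using
$K(D+2)=3D$, the first is
\[
D\Gamma-K(1+2\theta W+K\theta w)
=(D\gamma-K)+\theta KW\Big(\frac{D-4}{3}-\frac{Kw}{W}\Big).
\]
This is positive, because $W\ge1/d$ gives $w/W\le(D-4)/D$. So $\kappa'<0$ at
$\kappa=K$. Since $\kappa\to0$ as $r\to0$, (2) follows.

In case (3), equation \eqref{kappa} becomes
$|S|w\kappa\,d\kappa/dw=\mathcal R$. Here $|S|w\kappa\le Cw^2$, and $\mathcal R$
differs from \eqref{kstar} by $O(w)$. Fix $\nu>0$. For small $w$, and as long as
$|\kappa-\kappa_*|\ge\nu$, the function $\kappa$ moves toward $\kappa_*$ at a
rate at least $C_\nu^{-1}w^{-2}$ as $w$ decreases. This proves (3).
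\end{proof}

\subsection{Unfolding of a saddle-node}
The next lemma is a general statement about the scalar equation
\begin{equation}\label{sn}
x(x-\lambda)\frac{dy}{dx}=\Phi(x,y,\lambda).
\end{equation}

\begin{lemma}\label{SN}
Let $\Phi$ be real analytic near $0$, with $\Phi(0)=0$ and $b_0:=\Phi_y(0)>0$.
Let $Y_\lambda$ be real solutions of \eqref{sn} whose values at a small $x_0>0$
are analytic in $\lambda$. Suppose that $Y_0$ exists on $(0,x_0]$ and that
$Y_0(0+)=0$. Then, for each small $y_0>0$, one of the following holds.
\begin{enumerate}
\item[(a)] For all small $\lambda<0$, $Y_\lambda$ exists on $(0,x_0]$ and extends
holomorphically to $x=0$. Moreover $Y_\lambda(0)\to0$ as $\lambda\to0$.
\item[(b)] For a sequence $\lambda\downarrow0$, $Y_\lambda$ exists on
$(\lambda,x_0]$ and extends real analytically through $x=\lambda$, with
$|Y_\lambda|\le y_0$ near that point. Just to the left of $\lambda$, it lies
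strictly below a real solution $\Sigma_\lambda$ which is defined on $(0,\lambda)$
and satisfies $|\Sigma_\lambda|\le y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Complex time.}
Write $\Phi=b_0y+f$. If $y_0$ is small, then for complex $|y|\le y_0$ and
sufficiently small $|x|,|\lambda|$,
\begin{equation}\label{f}
|f_y|\le b_0/4,\qquad |f|\le b_0y_0/2 .
\end{equation}
Substitute $x=X_\lambda(\zeta):=\lambda/(1-e^{\lambda\zeta})$, with
$X_0(\zeta)=-1/\zeta$. Then \eqref{sn} becomes $dy/d\zeta=\Phi$. For large $R$ and
small $\lambda\in[0,1/R]$, let
\[
\mathcal U=\{0\le\Im\zeta\le\pi/\lambda,\ \ |\Re\zeta|+\Im\zeta\ge R\}.
\]
On this simply connected set $|X_\lambda+1/\zeta|\le C\lambda$, so
$|X_\lambda|\le C/R$ and \eqref{f} applies. The ray $(-\infty,-R]$ corresponds to
real $x>\lambda$. For $\lambda>0$, the upper edge corresponds to $0<x<\lambda$,
and $x\to\lambda$ as $\Re\zeta\to-\infty$.

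Each point of $\mathcal U$ is joined to $\Re\zeta=+\infty$ by a path in
$\mathcal U$ with slope in $[0,1]$. By \eqref{f}, the map
\[
y\longmapsto-\int_\zeta^{+\infty}e^{b_0(\zeta-\zeta_1)}
f\big(X_\lambda(\zeta_1),y(\zeta_1),\lambda\big)\,d\zeta_1
\]
is a contraction on the functions that are continuous on $\mathcal U$,
holomorphic inside, and bounded by $y_0$. Its fixed point $\Sigma_\lambda$ solves
the equation. The same contraction acts on each single path. Hence
$\Sigma_\lambda$ is real on $[R,\infty)$ and on the upper edge, and along a fixed
path from $-R$ it is continuous in $\lambda\ge0$ in the uniform norm.

For large $R$ and small $\lambda$ we have $|Y_\lambda|<y_0$ at $\zeta=-R$. By
\eqref{f}, the disc $|y|\le y_0$ is invariant along every ray whose direction is
within $\pi/4$ of the negative real axis. So $Y_\lambda$ continues
holomorphically to $\mathcal U\cap\{\Re\zeta\le-R-\Im\zeta\}$, and
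$|Y_\lambda|\le y_0$ there. Define the continuous function
\[
G(\lambda)=(\Sigma_\lambda-Y_\lambda)\big|_{\zeta=-R}.
\]

\emph{Step 2. Winding.}
We show that (b) holds if
\begin{equation}\label{Gm}
G(\lambda)=\lambda^m(G_0+o(1))\quad\text{as }\lambda\downarrow0,
\qquad\text{for some }m\ge0,\ G_0\ne0 .
\end{equation}
Fix $\lambda>0$. By \eqref{f}, $\Phi(\lambda,\cdot,\lambda)$ has a unique zero
$y_\lambda$ in $|y|\le y_0$, and it is real. Put
$b_\lambda=\Phi_y(\lambda,y_\lambda,\lambda)\ge3b_0/4$. The equation is
contracting to the left, and $X_\lambda-\lambda=O(e^{\lambda\Re\zeta})$. So every
solution bounded by $y_0$ tends exponentially to $y_\lambda$ as
$\Re\zeta\to-\infty$.

The difference of two such solutions solves $dv/d\zeta=bv$, where $b$ is an
average of $\Phi_y$ and tends exponentially to $b_\lambda$. The difference is
therefore either zero or asymptotic to a nonzero multiple of
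$e^{b_\lambda\zeta}$. In particular, uniformly in $\Im\zeta$,
\[
\Sigma_\lambda-Y_\lambda=(K_\lambda+o(1))e^{b_\lambda\zeta},\qquad
\arg K_\lambda=\arg G(\lambda)-\int_{-\infty}^{-R}\Im b\,d\zeta .
\]
On the real ray $Y_\lambda$ is real, so
$|\Im b|\le C|\Sigma_\lambda-Y_\lambda|\le Ce^{3b_0(\zeta+R)/4}$. Together with
\eqref{Gm}, this shows that $\arg K_\lambda$ is continuous and bounded for small
$\lambda>0$. Since $b_\lambda/\lambda\to\infty$, there is a sequence
$\lambda\downarrow0$ for which $K_\lambda e^{i\pi b_\lambda/\lambda}>0$.

For these values of $\lambda$, on the upper edge,
\[
\Sigma_\lambda-Y_\lambda=(|K_\lambda|+o(1))e^{b_\lambda\Re\zeta},\qquad
Y_\lambda-\overline{Y_\lambda}=o(e^{b_\lambda\Re\zeta}).
\]
On this line $\overline{Y_\lambda}$ is also a solution. Hence
$Y_\lambda=\overline{Y_\lambda}$, and $Y_\lambda<\Sigma_\lambda$. Thus $Y_\lambda$
is bounded and holomorphic in an upper half-disc around $x=\lambda$, and real on
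both sides of the center. Schwarz reflection and Riemann's removable singularity
theorem give (b).

\emph{Step 3. The degenerate case.}
If $G(0)\ne0$, then \eqref{Gm} holds. Suppose that $G(0)=0$. Then $\Sigma_0$
extends $Y_0$ and is real on both sides of $x=0$. By reflection, $Y_0$ is
holomorphic at $x=0$.

For small $x_1>0$, let $\mathcal A^j$ be the space of real power series
$\sum a_ix^i$ with $\sum(1+i)^j|a_i|x_1^i<\infty$. Consider
\[
\mathcal T=x^2\partial_x-\Phi_y(x,Y_0,0):\ \mathcal A^1\to\mathcal A^0 .
\]
It is a compact perturbation of $x^2\partial_x$, so it has index $-1$. Inspection
of the lowest coefficient shows that it is injective. Choose a real polynomial
$e$ outside its range. The analytic implicit function theorem gives
$A_\lambda\in\mathcal A^1$ and $\mu(\lambda)\in\R$, analytic for $\lambda$ near
$0$, such that
\[
x(x-\lambda)\partial_xA_\lambda=\Phi(x,A_\lambda,\lambda)+\mu(\lambda)e,
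\qquad A_0=Y_0,\quad\mu(0)=0 .
\]

Increase $R$ in Step 1 so that $|X_\lambda|<x_1$ and $|A_\lambda|<y_0$ on
$\mathcal U$. Let $\tilde b$ be the average of $\Phi_y$ between $A_\lambda$ and
$\Sigma_\lambda$. Then
\[
\Sigma_\lambda-A_\lambda=\mu(\lambda)\psi_\lambda,\qquad
\psi_\lambda(\zeta)=\int_\zeta^{+\infty}
\exp\Big(-\int_\zeta^{\zeta_1}\tilde b\Big)\,e(X_\lambda(\zeta_1))\,d\zeta_1 ,
\]
and $\psi_\lambda(-R)\to\psi_0(-R)$ as $\lambda\downarrow0$.

This limit is not real. Otherwise the bounded solution $\psi_0$ of
$\mathcal T\psi_0=-e$ would be real on both sides of $x=0$, and so holomorphic
there. As the equation is linear, $\psi_0$ would continue beyond $|x|=x_1$ and
belong to $\mathcal A^1$. This contradicts the choice of $e$.

Finally,
\[
G(\lambda)=\nu(\lambda)+\mu(\lambda)\psi_\lambda(-R),\qquad
\nu(\lambda):=(A_\lambda-Y_\lambda)(X_\lambda(-R)),
\]
where $\nu$ and $\mu$ are real analytic in a full neighborhood of $0$. If one of
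them is not identically zero, then \eqref{Gm} holds, because
$\psi_0(-R)\notin\R$. If both vanish identically, then $Y_\lambda=A_\lambda$ and
(a) holds.
\end{proof}

\subsection{Construction of the profile}
Assume \eqref{A}. For $\gamma$ near $\gamma_*$, let $W_s$ be the simple zero of
$S$ near $W_*$, and put $\lambda=W_*-W_s$. Since
$d\lambda/d\gamma=(L+2\Gamma)/S_W>0$, we may use $\lambda$ as the parameter.
Write $-S=(w-\lambda)S_1$, where $S_1>0$. By \eqref{kappa},
\begin{equation}\label{kw}
w(w-\lambda)\frac{d\kappa}{dw}=\frac{\mathcal R}{S_1\kappa}.
\end{equation}
In view of \eqref{kstar} and Lemma \ref{inner}(3), Lemma \ref{SN} applies with
$x=w$, $y=\kappa-\kappa_*$, and $Y_\lambda$ given by the central orbit.

\begin{lemma}\label{residue}
Alternative \textup{(a)} does not occur for \eqref{kw}.
\end{lemma}

\begin{proof}
\emph{Step 1. Continuation in $\gamma$.}
Suppose that (a) holds. For $\gamma$ slightly below $\gamma_*$, the equation
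$w'=-w\kappa(w)$ is then holomorphic at $w=0$. The number $\kappa(0)$ is a root of
$\mathfrak p$ close to $\kappa_*<D$, so it equals $a=a(\gamma)$. Linearizing this
scalar equation shows that $(W,z)$ is a holomorphic function of $e^{-a\eta}$ near
$0$. Hence
\begin{equation}\label{per}
(W,z)(\eta+2\pi i/a)=(W,z)(\eta)\qquad\text{for all large }\eta .
\end{equation}

For every $\gamma\in[2/D,\gamma_*)$, the central orbit converges to the sink
$\mathsf e_*$. At the left endpoint this follows from the explicit formulas
$W\equiv W_*$ and $N=N_*(1+2r^{-2})$. So, locally in $\gamma$, the two sides of
\eqref{per} are defined and analytic in $\gamma$ for all $\eta\ge\eta_1$, with a
common large $\eta_1$. By uniqueness, equality at one such $\eta$ is equivalent
to equality at all of them. The identity theorem gives \eqref{per} for all
$\gamma\in[2/D,\gamma_*)$.

\emph{Step 2. Expansion at $\gamma=2/D$.}
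Let $h=H-\delta W_*/2$ and $M=Nw$. By \eqref{H} and the second equation of
\eqref{WN}, $h'=-2h-\delta w$ and $(M+\beta N)'=-DM$. Thus
\begin{equation}\label{wh}
(2h+\delta w)\frac{d}{dh}(M+\beta N)=DM,\qquad
N=N_*+h-\Gamma_*w+\tfrac\theta2w^2 .
\end{equation}
At $\beta=0$ the central orbit is $w=0$, $h=2N_*r^{-2}$, and the coefficient of
$dw/dh$ in \eqref{wh} is $2h(N_*+h)$. Expand the central orbit as
\[
w=\beta w_1(h)+\beta^2w_2(h)+\cdots,\qquad
M=\beta M_1(h)+\beta^2M_2(h)+\cdots .
\]
The coefficients continue analytically from $h>0$ along every path in
$\mathbb C\setminus\{0,-N_*\}$.

Since $w$ and $1/h$ are holomorphic in $(r^2,\beta)$, each $w_j$ is holomorphic at
$h=\infty$. For small $\beta$, the segment from $\eta_1$ to $\eta_1+2\pi i/a$ is
mapped by \eqref{per} to a closed loop close to a small circle around $h=0$, and
$w$ returns to its value along it. So each $w_j$ is also single-valued around
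$h=0$. These two loops generate the fundamental group. Hence all $w_j$ and $M_j$
are single-valued.

At first order, \eqref{wh} gives $2h(dM_1/dh+1)=DM_1$. As $M_1=O(h)$ at infinity,
\[
M_1=\frac{2h}d,\qquad w_1=\frac{2h}{d(N_*+h)} .
\]
At second order, with $\Gamma_*$ and $\delta$ evaluated at $\gamma=2/D$, it gives
\[
\frac{d}{dh}\Big[h^{-D/2}(M_2-\Gamma_*w_1)\Big]
=\frac D2\Big(\Gamma_*-\frac\delta d\Big)h^{-D/2-1}w_1 .
\]
The bracket is single-valued near $h=-N_*$, so the left side has no residue there.
The right side has a nonzero residue, since
$\Gamma_*\ge2/D>(d-2)/(dD)=\delta/d$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
Take $y_0<\min\{\kappa_*,D-\kappa_*\}$. Let $\gamma=\gamma_j$ be given by
Lemma \ref{SN}(b), with $j$ large. Then $\kappa(w)$ is analytic and positive near
$w=\lambda>0$. Solving $w'=-\kappa w$, we see that the central orbit crosses
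$W=W_s$ analytically at a finite radius $r_s$.

\emph{Step 1. The region $r\le r_s$.}
Here $P>0$, $z>L/B>0$, $w>0$ and $\kappa\le K$. The function
$E/\Gamma-W=(1-\gamma)W/\Gamma$ increases in $W$, and $S(W_*)>0$. Therefore
$E/\Gamma\le2\beta-w=2B-3w$. With $\varrho=w/B$, it follows from \eqref{N} that
\begin{align*}
\frac{4\Gamma(B-P)-z^2N}{\Gamma B}
&\ge4(1-\kappa\varrho)-\big(2-(D-\kappa)\varrho\big)\big(2-(3-\kappa)\varrho\big)\\
&=\varrho\,\big[2(D-3\kappa)+(3-\kappa)z\big]>0 .
\end{align*}
This proves \eqref{rep}.

\emph{Step 2. The turning point.}
Beyond $r_s$, and as long as $P>0$, uniqueness for \eqref{kw} gives
$0<\kappa<\kappa_*+\Sigma_\lambda<D$. Hence $w>0$ and $L/B<z<2$.

Suppose that $P>0$ for all $\eta$. As in Lemma \ref{inner}, the orbit then
converges to the saddle $\mathsf e_*$. The graph
$\kappa=\kappa_*+\Sigma_\lambda$ is a branch of its stable manifold on which
$|z-2|\le Cw$. So it is the only branch that approaches from $w>0$, and the two
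orbits coincide. This is a contradiction.

Thus $P$ has a first zero beyond $r_s$. Mark the values there by the subscript
$1$. Then $W_s<W_1<W_*$ and $z_1=L(W_1)/B(W_1)\in(0,2)$, and $\Xi=S/z>0$ beyond
$r_s$ up to and including this point. Moreover
\[
2H_1-\delta W_1=(2-z_1)N_1>0 .
\]
As $j\to\infty$, we have $(W_1,z_1)\to\mathsf e_*$ and
$H_1\to(1-2\gamma_*)/D$. The second inequality in \eqref{A} therefore gives
$2\theta H_1<\gamma^2$ for large $j$.

\emph{Step 3. The exterior region.}
By the last inequality, $H_1+\gamma W+\frac\theta2W^2$ has a largest real root
$W_-<0$, and $\Gamma(W_-)>0$. Let
\[
\mathcal K=\big\{(W,N):\ W_-\le W\le W_1,\ \
0\le N\le H_1+\gamma W+\tfrac\theta2W^2\big\}.
\]
On this compact set,
\[
\Xi\ge\gamma^2+(\theta-2)\gamma W-\tfrac32\theta W^2-H_1 .
\]
The right side is concave. It equals $\Gamma B>0$ at $W_-$ and $\Xi_1>0$ at
$W_1$. So $\Xi>0$ on $\mathcal K$.

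The set $\mathcal K$ is forward invariant under \eqref{WN2}. Indeed, the line
$N=0$ is invariant. On the upper edge, $H'\le\delta W_1-2H_1<0$. On the right
edge, $\Xi W'=(N-N_1)L<0$ below the corner, and $W''<0$ at the corner.

The only equilibrium in $\mathcal K$ is $(0,0)$. It is a sink, with eigenvalues
$-1/\gamma$ and $-2/\gamma$. A periodic orbit would enclose an equilibrium with
$N>0$, so there is none. By the Poincar\'e--Bendixson theorem, $(W,N)\to(0,0)$.
Near this point, $X=(W,\sqrt N)$ solves a smooth system
$X'=-X/\gamma+O(|X|^2)$, and $(\ln\sqrt N)'=-1/\gamma+O(|X|)$. Hence $X$ and all
its $\eta$-derivatives are $O(r^{-1/\gamma})$, and
$\sqrt N\ge C^{-1}r^{-1/\gamma}$. This proves \eqref{decay} and \eqref{out}.
\end{proof}

\subsection{The linearized operator}
From now on we fix one of these profiles. Note that $\delta>0$ and
$1/\gamma>2$. Repeated spatial indices are summed. For curl-free $q$, the system
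\eqref{sys} in the variable $Z=(Z_0,q)=(2\sqrt n,q)$ is
\begin{equation}\label{Z}
Z_t+A_i(Z)\partial_iZ=\mathcal V(Z):=\mathbb D\Delta Z
+\Big(\frac{|\nabla Z_0|^2}{Z_0},0\Big),
\end{equation}
where
\[
A_i(Z)=\begin{pmatrix}-q_i&-\frac12Z_0e_i^T\\-\frac12Z_0e_i&\theta q_iI\end{pmatrix},
\qquad
\mathbb D=\begin{pmatrix}1&0\\0&\varepsilon I\end{pmatrix}.
\]
The matrices $A_i$ are symmetric and linear in $Z$. In the variables $y$ and
$s=-\ln\tau$, the linearization of the inviscid system at $\bar Z$ is
$U_s=\cL U$, with
\[
\cL U=-(1-\gamma)U-\big(\gamma y_i+A_i(\bar Z)\big)\partial_iU
-A_i(U)\partial_i\bar Z .
\]

Let $\omega=y/r$, $|\xi|=1$ and $\xi_r=\xi\cdot\omega$. Two matrices govern the
energy estimates:
\begin{align*}
\mathcal O&=\gamma+\frac{y_iA_i(\bar Z)}{r^2}
=\begin{pmatrix}B&-\sqrt N\omega^T\\-\sqrt N\omega&\Gamma I\end{pmatrix},\\
\mathcal M&=\gamma+\xi_i\xi_lA_i(\partial_l\bar Z)
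=\begin{pmatrix}B-W'\xi_r^2&-\frac12z\sqrt N\xi_r\xi^T\\
-\frac12z\sqrt N\xi_r\xi&(\Gamma+\theta W'\xi_r^2)I\end{pmatrix}.
\end{align*}
By \eqref{out}, $\mathcal O>0$ for $r>r_s$. By \eqref{rep} and continuity,
$\mathcal M>0$ for $0\le r\le r_1$, with some $r_1>r_s$. Both matrices equal
$\gamma+O(r^{-1/\gamma})$ at infinity, so
$\mathcal M-\frac r{1+r}\mathcal O\ge C^{-1}\jy^{-1}$ for $r\ge r_2$, with some
$r_2>r_1$.

Choose a smooth function $\psi(r)\le r/(1+r)$ that vanishes on $[0,r_s]$, is
nonpositive on $[r_s,r_1]$, is sufficiently negative on $[r_1,r_2]$, and equals
$r/(1+r)$ for large $r$. Then
\begin{equation}\label{symbol}
\mathcal M-\psi\mathcal O\ge C^{-1}\jy^{-1}\qquad\text{for all }y,\xi .
\end{equation}
Set $\varphi(r)=\exp\int_0^r\psi(r')\,dr'/r'$, which is comparable to $\jy$. With
$p=k+\alpha-d/2$ and $\Lambda>0$, define
\begin{align*}
(U,V)_k&=\Lambda\int\big(\jy^{2\alpha-d}+\jy^{2\alpha-d-1}\big)U\cdot V
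+\int\varphi^{2p}\,\nabla^kU\cdot\nabla^kV,\\
\cD_j(U)&=\int\jy^{2j+2\alpha-d-1}|\nabla^jU|^2 .
\end{align*}
Interpolation on rescaled dyadic annuli shows that $(U,U)_k$ is comparable to
$\sum_{j\le k}\int\jy^{2j+2\alpha-d}|\nabla^jU|^2$. It also gives
$\cD_j\le\nu\cD_k+C_\nu\cD_0$ for $j<k$ and every $\nu>0$.

\begin{lemma}\label{coercive}
For every sufficiently large $k$ there are $\Lambda,R_k,C>0$ such that, for all
$U\in C_c^\infty(\R^d)$,
\[
(\cL U,U)_k\le-C^{-1}\sum_{j\le k}\cD_j(U)+C\|U\|_{L^2(\cB_{R_k})}^2 .
\]
\end{lemma}

\begin{proof}
Let $F=\nabla^{k-1}U$ be the full tensor of derivatives, and put
\[
\mathfrak q(\nabla F)=(\gamma-\psi\mathcal O)\partial_lF\cdot\partial_lF
+A_i(\partial_l\bar Z)\partial_iF\cdot\partial_lF .
\]
We differentiate $k$ times and integrate the transport term by parts. Note that
$1-\gamma+k\gamma-d\gamma/2=p\gamma$, and that $k-p$ does not depend on $k$. Using
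\eqref{decay}, we obtain
\begin{align*}
\int\varphi^{2p}\nabla^k\cL U\cdot\nabla^kU\le{}&
-p\int\varphi^{2p}\mathfrak q(\nabla F)
+C_0\int\varphi^{2p}\jy^{-1/\gamma}|\nabla F|^2\\
&+C_k\sum_{j<k}\cD_j^{1/2}\cD_k^{1/2},
\end{align*}
where $C_0$ is independent of $k$.

The symbol of $\mathfrak q$ is the matrix in \eqref{symbol}. For large $r$, we
even have $\mathfrak q(\nabla F)\ge C^{-1}\jy^{-1}|\nabla F|^2$ pointwise. Take a
partition $\vartheta_1^2+\vartheta_2^2=1$, with $\vartheta_1\in C_c^\infty$ and
$\vartheta_2$ supported in that far region. G\aa rding's inequality for
$\vartheta_1\varphi^pF$ gives
\[
\int\varphi^{2p}\mathfrak q(\nabla F)\ge
C_1^{-1}\int\varphi^{2p}\jy^{-1}|\nabla F|^2-C_k\cD_{k-1},
\]
where $C_1$ is independent of $k$. If $p>C_0C_1$, interpolation therefore bounds
the top-order part of $(\cL U,U)_k$ by $-C_k^{-1}\cD_k+C_k\cD_0$.

After integration by parts, the zero-order part equals
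\[
\Lambda\int\Big(-\frac\gamma2+O(\jy^{-1})\Big)\jy^{2\alpha-d-1}|U|^2 .
\]
The lemma follows by taking $\Lambda$ and $R_k$ large.
\end{proof}

Fix $m>d/2+2$ so large that Lemma \ref{coercive} holds at the orders $m$ and
$m+2$. From now on $k=m+2$, and $R>\max\{1,r_s,R_m,R_k\}$. Let
\[
\mathcal X=\{(U_0,\tilde q)\in H^m(\cB_R):\ \tilde q\text{ is curl-free}\}.
\]

\begin{lemma}\label{split}
The equation $U_s=\cL U$ in $\cB_R$, without boundary conditions, defines a
strongly continuous semigroup on $\mathcal X$. There are numbers
$\sigma_2<\sigma<\sigma_1$, with $0<\sigma<\delta$, a finite-rank projection $\Pi$
commuting with the semigroup, and a Euclidean norm on $\Pi\mathcal X$, such that
\[
\|e^{s\cL}(1-\Pi)\|\le Ce^{-\sigma_1s},\qquad
\cL\mathsf a\cdot\mathsf a\ge-\sigma_2|\mathsf a|^2\quad
(\mathsf a\in\Pi\mathcal X).
\]
\end{lemma}

\begin{proof}
Extend the data to a compactly supported $H^m$ function, solve the symmetric
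hyperbolic system on $\R^d$, and restrict to $\cB_R$. Since $\mathcal O>0$ on
$\partial\cB_R$, the boundary term in the $L^2$ estimate has a good sign, and
\begin{equation}\label{L2}
\|U(s)\|_{L^2(\cB_R)}\le e^{Cs}\|U(0)\|_{L^2(\cB_R)} .
\end{equation}
So the restriction does not depend on the extension, and we obtain a semigroup on
$H^m(\cB_R)$.

Since $\bar q$ is a gradient, the second component of $\cL U$ equals
$-\delta\tilde q-\operatorname{Lie}_{\Gamma y}\tilde q$ plus a gradient, where
$\tilde q$ is viewed as a one-form. Thus its curl solves a homogeneous transport
equation along the outgoing field $\Gamma y$. Hence $\mathcal X$ is invariant.

Apply Lemma \ref{coercive} at order $m$ to the extended solution, starting from
an arbitrary time $s_1\le s_2$. This gives
\[
\|U(s_2)\|_{\mathcal X}^2+\int_{s_1}^{s_2}\|U\|_{\mathcal X}^2\,ds
\le C\|U(s_1)\|_{\mathcal X}^2+C\int_{s_1}^{s_2}\|U\|_{L^2(\cB_R)}^2\,ds,
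\]
with $C$ independent of $s_1$ and $s_2$. Integrate over $s_1\in(0,s_2)$, and then
use the case $s_1=0$ and \eqref{L2}. We find
\[
s_2\|U(s_2)\|_{\mathcal X}^2\le C\|U(0)\|_{\mathcal X}^2
+C(s_2)\|U(0)\|_{L^2(\cB_R)}^2 .
\]

Fix $s_2$ large. The embedding $\mathcal X\subset L^2(\cB_R)$ is compact, so
$e^{s_2\cL}$ has norm at most $1/2$ on a closed subspace of finite codimension.
Its spectrum outside the closed disc of radius $1/2$ therefore consists of
isolated eigenvalues of finite multiplicity. Choose $\sigma\in(0,\delta)$ such
that the circle of radius $e^{-\sigma s_2}>1/2$ contains no spectrum. Let $\Pi$ be
the Riesz projection onto the part outside this circle. The first bound follows
from the spectral radius formula. The eigenvalues of $\cL$ on $\Pi\mathcal X$ have
real parts larger than $-\sigma$, which gives the second in a suitable norm.
\end{proof}

The restrictions of pairs $(f_1,\nabla f_2)$, with
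$f_1,f_2\in C_c^\infty(\cB_{2R})$, are dense in $\mathcal X$. We may therefore fix
a linear map $\iota$ from $\Pi\mathcal X$ to such pairs with
$\Pi(\iota(\mathsf a)|_{\cB_R})=\mathsf a$.

\section{Proof of main results}\label{S3}
Let $Z_\infty=(2\sqrt{n_\infty},0)$. We use the following standard local theory.
For $\varepsilon=0$, \eqref{Z} is a symmetric hyperbolic-parabolic system
\cite{Ka}. For $\varepsilon>0$, the pair $(n,\phi)$ solves a triangular parabolic
system \cite{Am}.

\begin{proposition}[Local existence]\label{local}
Let $n_0>0$ and $n_0-n_\infty,\ \phi_0\in C_c^\infty(\Omega)$. Then \eqref{sys}
has a unique maximal smooth solution with $n>0$ and with $Z-Z_\infty$ continuous
in $H^k(\Omega)$. The field $q$ remains a gradient. The solution can be continued
as long as $\|Z-Z_\infty\|_{H^k}$ and $\|1/n\|_{L^\infty}$ stay bounded. On
compact time intervals, it depends continuously in $H^k$ on data in a
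finite-dimensional affine family.
\end{proposition}

Put $\ell=\tau^\gamma$, and for a function $F$ of $x$ write
$\hat F(y)=\ell^\alpha F(\ell y)$. Let $Z^s=\ell^{-\alpha}\bar Z(x/\ell)$ be the
self-similar solution. Take a radial cutoff
$\vartheta_0\in C_c^\infty(\cB_{3r_0};[0,1])$ that equals one on $\cB_{2r_0}$, and
set
\[
Z^a=\vartheta_0Z^s+(1-\vartheta_0)Z_\infty,\qquad V=Z-Z^a .
\]
The vector component of $Z^a$ is radial, so it is the gradient of a function in
$C_c^\infty(\cB_{3r_0})$. We consider the data
\begin{equation}\label{data}
\hat V|_{t=0}=\iota(\mathsf a),\qquad \mathsf a\in\Pi\mathcal X,\quad
|\mathsf a|\le T^\sigma .
\end{equation}
For small $T$ they are admissible in Proposition \ref{local}, and $V(0)$ is
supported in $\cB_{r_0}$. With $\rho$ as in \eqref{bounds}, define
\[
\cE(t)=\sum_{j\le k}\int_\Omega\rho^{2j+2\alpha-d}|\nabla^jV|^2\,dx .
\]
Then $\cE(0)\le CT^{2\sigma}$. Below, the constants $C$ do not depend on $T$,
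$\mathsf a$, $t_1$ or $\nu_0$.

\begin{proposition}[A priori estimate]\label{apriori}
There is $\nu_0>0$ such that the following holds for all small $T$. Suppose that
the solution with data \eqref{data} satisfies
\begin{equation}\label{boot}
\cE\le\nu_0^2,\qquad |\Pi\hat V|\le\tau^\sigma
\end{equation}
on $[0,t_1]$, where $t_1<T$. Then, on this interval,
\begin{equation}\label{improved}
\|\hat V\|_{\mathcal X}\le C\tau^\sigma,\qquad \cE\le CT^\sigma,
\end{equation}
and
\begin{equation}\label{exit}
\frac d{ds}\big(\tau^{-2\sigma}|\Pi\hat V|^2\big)>0\qquad
\text{whenever }|\Pi\hat V|=\tau^\sigma .
\end{equation}
\end{proposition}

All nonlinear terms are estimated in the same way. Cover $\Omega$, with bounded
overlap, by balls whose radii are comparable to the local value of $\rho$. Rescale
each ball to unit size, and multiply $Z^a$ and $V$ by $\rho^\alpha$. Then $\cE$ is
comparable to the sum of the squared $H^k$ norms of the rescaled $V$. By
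\eqref{decay}, the rescaled $Z^a$ are bounded with all derivatives, and their first
components are bounded below. So the usual Sobolev, product and commutator
inequalities hold uniformly. In particular, for small $\nu_0$,
\begin{equation}\label{point}
|V|+\rho|\nabla V|\le C\cE^{1/2}\rho^{-\alpha},\qquad
C^{-1}\rho^{-\alpha}\le Z_0\le C\rho^{-\alpha}.
\end{equation}

\subsection{Estimate in the self-similar ball}
\begin{lemma}\label{ball}
If \eqref{boot} holds, and $\nu_0$ and $T$ are small, then
$\|\hat V\|_{\mathcal X}\le C\tau^\sigma$ and \eqref{exit} holds.
\end{lemma}

\begin{proof}
For $|y|\le R$ we have $Z^a=Z^s$. Hence
\[
\hat V_s=\cL\hat V+\mathcal N,\qquad
\mathcal N=-A_i(\hat V)\partial_i\hat V+e^{-\delta s}\mathcal V(\bar Z+\hat V).
\]
The vector component of $\mathcal N$ is curl-free. Since $H^m(\cB_R)$ is an
algebra and $\|\hat V\|_{H^{m+2}(\cB_R)}\le C\nu_0$,
\[
\|\mathcal N\|_{\mathcal X}\le C\nu_0\|\hat V\|_{\mathcal X}+Ce^{-\delta s}.
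\]
Let $M_0=\sup_{[0,t_1]}e^{\sigma s}\|\hat V\|_{\mathcal X}$. We bound
$(1-\Pi)\hat V$ by Duhamel's formula and Lemma \ref{split}, and $\Pi\hat V$ by
\eqref{boot}. This gives $M_0\le C+C\nu_0M_0+CT^{\delta-\sigma}$, so $M_0\le C$.
When $|\Pi\hat V|=e^{-\sigma s}$, it follows that
\[
\frac12\frac d{ds}\big(e^{2\sigma s}|\Pi\hat V|^2\big)
\ge\sigma-\sigma_2-C\nu_0-CT^{\delta-\sigma}>0 .\qedhere
\]
\end{proof}

\subsection{Weighted $H^k$ estimate}
\begin{lemma}\label{Hk}
Under the assumptions of Lemma \ref{ball}, $\cE\le CT^\sigma$.
\end{lemma}

\begin{proof}
Take $\vartheta\in C_c^\infty(\cB_{2r_0})$ equal to one on $\cB_{r_0}$. Set
$V_1=\vartheta V$, $V_2=(1-\vartheta)V$ and $\cE_1=(\hat V_1,\hat V_1)_k$. On
$\cB_{2r_0}$, the function $\rho$ is comparable to $\ell\jy$. Hence
$\cE\le C(\cE_1+\|V_2\|_{H^k}^2)$.

\emph{Step 1. The inner part.}
By \eqref{Z},
\[
\partial_tV_1+A_i(Z^s)\partial_iV_1+A_i(V_1)\partial_iZ^s=F_1+F_2+F_3,
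\]
where
\begin{gather*}
F_1=-A_i(V)\partial_iV_1,\qquad
F_2=\vartheta\,\mathcal V(Z^s)+(\partial_i\vartheta)A_i(Z)V,\qquad
F_3=\mathbb D(\Delta V_1+F_4),\\
F_4=\vartheta\Big(\frac{|\nabla Z_0|^2}{Z_0}-\frac{|\nabla Z^s_0|^2}{Z^s_0},\,0\Big)
-[\Delta,\vartheta]V .
\end{gather*}
Consequently,
\[
\frac12\frac{d\cE_1}{dt}=\tau^{-1}(\cL\hat V_1,\hat V_1)_k
+\sum_{i=1}^3(\hat F_i,\hat V_1)_k .
\]
In the variable $x$, the weights in this inner product are functions $\varpi_j$,
$j=0,k$. They are comparable to $\rho^{2j+2\alpha-d}$, and
$|\nabla\varpi_j|\le C\rho^{-1}\varpi_j$.

For $F_1$, we integrate the highest derivative by parts, using the symmetry of
$A_i$, and apply the commutator inequality on each ball. Rescaling produces the
factor $\rho^{-1-\alpha}$, which is comparable to $\tau^{-1}\jy^{-1/\gamma}$. Thus
\[
(\hat F_1,\hat V_1)_k\le C\nu_0\tau^{-1}\sum_{j\le k}\cD_j(\hat V_1).
\]
For small $\nu_0$, this is absorbed by Lemma \ref{coercive}.

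For $F_2$, we have $|\nabla^j\mathcal V(Z^s)|\le C\rho^{-\alpha-2-j}$ and
$\int_{\cB_{2r_0}}\rho^{-4-d}\,dx\le C\ell^{-4}$. The cutoff term is supported in
$|x|\ge r_0$ and is bounded in $H^k$. Hence $(\hat F_2,\hat V_1)_k\le C\ell^{-2}$.

The term $F_4$ contains at most one derivative of $V$ and vanishes when $V=0$.
Therefore
\[
\int\varpi_0\rho^2|F_4|^2+\int\varpi_k|\nabla^{k-1}F_4|^2\le C\ell^{-2}\cE .
\]
One integration by parts bounds the top-order part of $(\hat F_3,\hat V_1)_k$ by
\[
-\frac12\int\varpi_k|\mathbb D^{1/2}\nabla^{k+1}V_1|^2
+C\int\varpi_k\big(\rho^{-2}|\nabla^kV_1|^2+|\nabla^{k-1}F_4|^2\big).
\]
The zero-order part is at most
$C\int\varpi_0(\rho^{-2}|V_1|^2+\rho^2|F_4|^2)$. So
$(\hat F_3,\hat V_1)_k\le C\ell^{-2}\cE$. Only $\mathbb D\ge0$ has been used here.

Combining these bounds with Lemmas \ref{coercive} and \ref{ball}, and using
$\ell^{-2}=\tau^{\delta-1}$, we get
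\[
\frac{d\cE_1}{dt}\le C\tau^{2\sigma-1}+C\tau^{\delta-1}.
\]
Since $\delta>\sigma>0$, integration yields $\cE_1\le CT^\sigma$.

\emph{Step 2. The outer part.}
On $\Omega\cap\{|x|>r_0/2\}$, the functions $Z^a$ and $\partial_tZ^a$ are bounded
with all spatial derivatives, uniformly in $T$, and $V$ is bounded in $H^k$.
Moreover $Z^a=Z_\infty$ for $|x|\ge3r_0$, and $V_2(0)=0$.

Let $\Omega=\R^d$ or $\T^d$. Then
$\partial_tV_2+A_i(Z)\partial_iV_2=\mathbb D(\Delta V_2+F_5)+F_6$, where $F_5$ is
bounded in $H^{k-1}$ and $F_6$ is bounded in $H^k$. The computation of Step 1,
without weights, gives $\frac d{dt}\|V_2\|_{H^k}^2\le C$.

Let $\Omega$ be bounded, so that $\varepsilon>0$. In the region just considered,
$n$ and $q$ are bounded in $C^2$ with respect to $x$. The initial values are
bounded there with all derivatives, and are constant near $\partial\Omega$. Apply
the local Schauder estimates for the Neumann problem \cite[Chapter IV]{LSU}
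alternately to \eqref{phi} and to the equation for $n$. They bound all derivatives
of $Z$ on $\overline\Omega\cap\{|x|\ge r_0\}$, uniformly for $t_1\le1$. Hence
$\|\partial_tV_2\|_{H^k}\le C$.

In both cases $\|V_2\|_{H^k}^2\le CT$, which proves the lemma.
\end{proof}

Proposition \ref{apriori} follows from Lemmas \ref{ball} and \ref{Hk}.

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
\emph{Step 1. Choice of the data.}
Take $T$ so small that the bound for $\cE$ in \eqref{improved} is below
$\nu_0^2/2$. By Propositions \ref{local} and \ref{apriori}, the solution with data
\eqref{data} exists and satisfies \eqref{improved} as long as $t<T$ and
$|\Pi\hat V|\le\tau^\sigma$.

Suppose that for every $|\mathsf a|\le T^\sigma$ there is a first time
$t(\mathsf a)<T$ at which $|\Pi\hat V|=\tau^\sigma$. By \eqref{exit} and
continuous dependence, $t(\mathsf a)$ is continuous. It vanishes when
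$|\mathsf a|=T^\sigma$. Hence
\[
\mathsf a\longmapsto\Big(\frac{T}{T-t(\mathsf a)}\Big)^{\sigma}\,
\Pi\hat V\big|_{t=t(\mathsf a)}
\]
retracts a finite-dimensional closed ball onto its boundary. This contradicts
Brouwer's theorem. So \eqref{improved} holds on all of $[0,T)$ for some
$\mathsf a$. If $\Pi=0$, we simply take $\mathsf a=0$.

\emph{Step 2. Behavior of the solution.}
The bounds \eqref{bounds} follow from \eqref{decay} and \eqref{point}. The
convergence \eqref{conv} follows from $\|\hat V\|_{\mathcal X}\le C\tau^\sigma$.
In particular,
\[
\tau n(0,t)=\tau^{-\delta}(\bar n(0)+o(1))\to\infty .
\]
Finally, $Z(\cdot,0)-Z_\infty$ is supported in $\cB_{3r_0}$ and is bounded by
$C(1+|x|^{-\alpha})$, with $C$ independent of $r_0$. Since $\gamma>3/D$, we have
$3\alpha<d$. So its $L^3$ norm tends to zero with $r_0$, which gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
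Define $\phi$ by \eqref{phi}, and set $u=n/\chi$ and $c=e^{-\phi/\chi}$. By
\eqref{conv} and $\bar q(0)=0$, we have
$\phi_t(0,t)=\tau^{2\gamma-2}(\bar n(0)+o(1))$. This is not integrable up to $T$,
so $c(0,t)\to0$.

It remains to check \eqref{A}. By \eqref{g},
\[
D-2g=g^2+(2\theta-4)g-6\theta .
\]
For $\theta=2$, condition \eqref{A} becomes $12<g^2<16$, which means
$5\le d\le9$. For $\theta\le1/2$, the second inequality in \eqref{A} always
holds, and the first holds for $d\ge7$.

For fixed $d$, the root $g$ decreases in $\theta$, because $g>3$. So the second
inequality in \eqref{A} persists when $\theta$ is decreased. For $d=7$, this
covers $0\le\theta\le2$. For $d=5$ and $\theta=8$, we have $g=\sqrt{104}-7$ and
$16(7-2g)<10<g^2$. Hence \eqref{A} holds for $d=5$ and $7/4<\theta\le8$.

A solution on a torus is also a solution on every torus of higher dimension. This
gives all three cases.
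\end{proof}

\end{document}
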